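\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}{Theorem}[section]
\numberwithin{equation}{section}
\def\HH{\mathbb H^N}
\def\R{\mathbb R}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonlocal diffusion on hyperbolic space]{A short proof of the time asymptotics for nonlocal diffusion on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Bandle, Gonz\'alez, Fontelos and Wolanski that compares a nonlocal diffusion on hyperbolic space with a translated heat equation for large times. We first derive a uniform bound from a Hardy inequality. Then we write the nonlocal operator as a function of the Laplacian, and conclude by dominated convergence. The proof uses neither Fourier inversion nor heat kernel estimates. It is the same in all dimensions and applies to every initial datum in $L^2\cap L^\infty$.
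\end{abstract}

\maketitle

\section{Introduction.}

This paper concerns the large time behavior of a nonlocal diffusion on hyperbolic space $\HH$, $N\ge2$. We write $s_{xy}$ for the distance, $d\mu$ for the volume element and $\Delta$ for the Laplace-Beltrami operator, and we set $\rho=\frac{N-1}2$. Let $J\in C_0^\infty(\HH)$ be nonnegative, not identically zero, and radial about a point $O$. Put
\[
J*f(x)=\int_{\HH}J(s_{xy})f(y)\,d\mu_y .
\]
We compare the solution of
\begin{equation}\label{P}
\begin{cases}
u_t=J*u-u\qquad&\mbox{in }\HH\times(0,\infty),\\
u(x,0)=u_0(x)&\mbox{in }\HH,
\end{cases}
\end{equation}
with the solution of the translated heat equation
\begin{equation}\label{Q}
\begin{cases}
v_t=b\,(\Delta+\rho^2)v+(a-1)v\qquad&\mbox{in }\HH\times(0,\infty),\\
v(x,0)=u_0(x)&\mbox{in }\HH,
\end{cases}
\end{equation}
where $a,b>0$ are the moments of $J$ given in \eqref{ab}. Bandle, Gonz\'alez, Fontelos and Wolanski \cite[Theorem 5.1]{BGFW} proved that
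\begin{equation}\label{main}
\lim_{t\to\infty}e^{(1-a)t}\,t^{3/2}\,\|u(\cdot,t)-v(\cdot,t)\|_{\infty}=0
\end{equation}
whenever $u_0\in L^1\cap L^\infty$ has bounded Helgason-Fourier transform. We prove \eqref{main} for every $u_0$ in the larger space $L^2\cap L^\infty$, with no condition on the transform.

The Euclidean counterpart of \eqref{main} is due to Chasseigne, Chaves and Rossi \cite{CCR}, and was refined by Ignat and Rossi \cite{IR}. A closely related result for random walks on semisimple Lie groups is Bougerol's local limit theorem \cite{B}. These works rest on Fourier inversion, and so does \cite{BGFW}, which contains the only earlier proof of \eqref{main} that we know. That proof starts from explicit formulas for the spectral kernel of $\Delta$, one for odd and one for even $N$. It estimates them for small and for large distances, and then divides the frequencies into three ranges with a cut that moves in time.

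Our observation is that \eqref{main} requires no such information, and not even the decay rate of $u$ or $v$. After multiplication by $e^{(1-a)t}$, the two evolutions differ by $O(t^{-1})$ as operators on $L^2$, and the difference is concentrated at frequencies of size $t^{-1/2}$. A Hardy inequality, which takes one integration by parts, lets us pass from $L^2$ to $L^\infty$ with a gain of one power of the frequency. This accounts for the exponent $\frac32=1+\frac12$, and dominated convergence turns the bound into a vanishing limit.

The separate ingredients are known. Hardy inequalities for $-\Delta-\rho^2$, with better weights at infinity than ours, are in \cite{AK,BGG}. The idea that such an inequality improves the decay of a heat semigroup appears in \cite{KZ,KK}. That a radial convolution is a function of $\Delta$ goes back to Selberg \cite{S}; we derive it from the Pizzetti-Delsarte expansion of spherical means (see \cite{De,GW}). As in \cite{CCR,IR}, we treat separately the term $e^{-t}u_0$, which the equation does not smooth. We prove what we need from these sources. The tools that we quote are the spectral theorem and interior elliptic regularity.

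The paper is organized as follows. In Section 2 we prove the uniform bound and study the operator $f\mapsto J*f$. In Section 3 we prove \eqref{main}, stated there as Theorem \ref{theorem-hyperbolic}, and we end with a discussion of rates.

\section{Preliminaries on hyperbolic space.}

\subsection{Notation and standard facts}

In polar coordinates $(r,\theta)$ about any point, $d\mu=\sinh^{N-1}r\,dr\,d\theta$. Taking $O$ as the center, fix $\omega\in\mathbb S^{N-1}$ and let
\[
\beta=\log(\cosh r-\sinh r\;\theta\cdot\omega),\qquad h_\lambda=e^{(i\lambda-\rho)\beta},\qquad\lambda\in\R .
\]
In the half-space model with $\omega$ at infinity and $O$ at height one, $e^{-\beta}$ is the height $y$, and $\Delta y^z=z(z-2\rho)y^z$. Hence the level sets of $\beta$ have measure zero, and
\begin{equation}\label{wave}
\Delta h_\lambda=-(\lambda^2+\rho^2)h_\lambda,\qquad h_\lambda(O)=1 .
\end{equation}
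We define $\hat J(\lambda)=\int Jh_\lambda\,d\mu$ and
\begin{equation}\label{ab}
a=\hat J(0)=\int Je^{-\rho\beta}\,d\mu>0,\qquad
b=-\tfrac12\hat J''(0)=\tfrac12\int J\beta^2e^{-\rho\beta}\,d\mu>0 .
\end{equation}
Clearly $|\hat J|\le a$. As $J$ is radial, $\hat J$ does not change if $h_\lambda$ is averaged over $\omega$. So $\hat J$ is the spherical transform of $J$, and $a,b$ are the constants of \cite{BGFW}.

We write
\[
A=-\Delta-\rho^2
\]
both for the differential operator and for its Friedrichs extension from $C_0^\infty$, which is self-adjoint in $L^2=L^2(\HH)$. Functions in $L^2$ are taken to be real valued.

Interior elliptic regularity and the Sobolev embedding give the following statement (see, for instance, \cite[Chapter 7]{G}). Let $B$ be the unit ball centered at $x$. If $f,Af,\dots,A^Nf\in L^2(B)$, then $f$ is continuous in $B$ and
\begin{equation}\label{elliptic}
|f(x)|\le C\sum_{k=0}^N\|A^kf\|_{L^2(B)} .
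\end{equation}
If $A^kf\in L^2(B)$ for all $k$, then $f$ is smooth in $B$. The constant $C$ is independent of $x$, because all unit balls are isometric.

\subsection{A Hardy inequality and a uniform bound}

Let $w(\lambda)=\lambda+\lambda^{2N}$. What matters in the next lemma is that $w$ vanishes at $\lambda=0$.

\begin{lemm}\label{lemma-hardy}
The operator $A$ is nonnegative. With $D=A^{1/2}$, every $f$ in the domain of $A^N$ satisfies
\[
\|f\|_\infty\le C\,\|w(D)f\|_2 .
\]
\end{lemm}

\begin{proof}
Fix $x\in\HH$ and let $r$ be the distance to $x$. The smooth vector field $X=\rho\,\nabla\log(1+\cosh r)=\rho\,\frac{\sinh r}{1+\cosh r}\,\partial_r$ satisfies
\[
\dv X-|X|^2=\frac{\rho+2\rho^2\cosh r}{1+\cosh r}-\rho^2\,\frac{\cosh r-1}{1+\cosh r}
=\rho^2+\frac{\rho}{1+\cosh r}.
\]
For $f\in C_0^\infty$, expanding the square and integrating $X\cdot\nabla(f^2)$ by parts, we get
\[
0\le\int|\nabla f+fX|^2\,d\mu=\langle Af,f\rangle-\rho\int\frac{f^2}{1+\cosh r}\,d\mu .
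\]
Hence $A\ge0$ and, by density, $\|f\|_{L^2(B)}\le C\|Df\|_2$ for all $f$ in the domain of $D$. We use this for the term $k=0$ of \eqref{elliptic} and obtain
\[
|f(x)|\le C\Big(\|Df\|_2+\sum_{k=1}^N\|D^{2k}f\|_2\Big).
\]
The lemma follows, since $\lambda^j\le w(\lambda)$ for $\lambda\ge0$ and $1\le j\le 2N$.
\end{proof}

\subsection{Spectral properties of the convolution}

The map $f\mapsto J*f$ is bounded on every $L^p$, with norm at most $\|J\|_1$. On $L^2$ it is a function of $D$.

\begin{lemm}\label{lemma-conv}
The function $\hat J$ is real, and $J*f=\hat J(D)f$ for every $f\in L^2$.
\end{lemm}

\begin{proof}
Fix $x$. For smooth $f$, let $Mf(r)$ be the mean of $f$ over the sphere of radius $r$ centered at $x$. By the divergence theorem,
\[
\sinh^{N-1}r\;(Mf)'(r)=\int_0^r\sinh^{N-1}\tau\;M\Delta f(\tau)\,d\tau .
\]
That is, $Mf=f(x)+V(M\Delta f)$, where
\[
Vg(r)=\int_0^r\!\!\int_0^s\Big(\frac{\sinh\tau}{\sinh s}\Big)^{N-1}g(\tau)\,d\tau\,ds .
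\]
The quotient is at most one, so $|V^ng(r)|\le\frac{r^{2n}}{(2n)!}\max_{[0,r]}|g|$. Iterating,
\[
Mf=\sum_{k<n}\Delta^kf(x)\,V^k1+V^n(M\Delta^nf).
\]
Choose $R$ such that $J(r)=0$ for $r\ge R$, and suppose that for some constants $C,K$,
\begin{equation}\label{growth}
|\Delta^nf(y)|\le CK^n\qquad\mbox{for }s_{xy}\le R,\ n\ge0 .
\end{equation}
Then the remainder tends to zero uniformly on $[0,R]$, and integration against $J$ gives
\begin{equation}\label{series}
J*f(x)=\sum_{k=0}^\infty c_k\,\Delta^kf(x),\qquad c_k=\int J(r)\,(V^k1)(r)\,d\mu .
\end{equation}
Since $0\le c_k\le\|J\|_1R^{2k}/(2k)!$, the function $P(z)=\sum c_kz^k$ is entire.

We apply \eqref{series} twice. First take $f=h_\lambda$ and $x=O$. By \eqref{wave}, condition \eqref{growth} holds and $\hat J(\lambda)=P(-\lambda^2-\rho^2)$, which is real.

Next take $f$ in the range of a spectral projection $\mathbf 1_{[0,\Lambda]}(D)$. Then $f$ is smooth, and Lemma \ref{lemma-hardy} gives $\|\Delta^nf\|_\infty\le Cw(\Lambda)(\Lambda^2+\rho^2)^n\|f\|_2$. So \eqref{series} holds at every $x$. The series also converges in $L^2$, to $P(-D^2-\rho^2)f=\hat J(D)f$. Such functions $f$ are dense in $L^2$ and both operators are bounded, so the lemma is proved.
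\end{proof}

\begin{lemm}\label{lemma-symbol}
Let $\psi=a-\hat J$. For $\lambda\ge0$,
\begin{itemize}
\item[\emph{i.}] $|\psi(\lambda)-b\lambda^2|\le C\lambda^4$;
\item[\emph{ii.}] $\lambda^{2k}|\hat J(\lambda)|\le C_k$ for every integer $k\ge0$;
\item[\emph{iii.}] $\psi(\lambda)\ge\delta\min(\lambda^2,1)$ for some constant $0<\delta\le\min(a,b)$.
\end{itemize}
\end{lemm}

\begin{proof}
As $\hat J$ is real, $\psi(\lambda)=\int Je^{-\rho\beta}\big(1-\cos(\lambda\beta)\big)\,d\mu$. Taylor's formula for the cosine gives \emph{i}. By \eqref{wave} and integration by parts, $\lambda^{2k}\hat J(\lambda)=\int(A^kJ)\,h_\lambda\,d\mu$. Since $|h_\lambda|=e^{-\rho\beta}$, this gives \emph{ii}. Finally, if $\lambda>0$ then $\cos(\lambda\beta)<1$ almost everywhere. So $\psi(\lambda)/\min(\lambda^2,1)$ is continuous and positive on $(0,\infty)$. It tends to $b$ at zero and to $a$ at infinity, which gives \emph{iii}.
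\end{proof}

\section{Time asymptotics.}

\subsection{Asymptotic profile}

As in \cite{BGFW}, the solutions are those given by the semigroups. Thus $u$ is obtained by exponentiating the bounded operator $f\mapsto J*f-f$, and the exponential series converges in every $L^p$ that contains $u_0$. The function $v$ is obtained from the heat semigroup. For $u_0\in L^2$ we therefore have, by Lemma \ref{lemma-conv},
\begin{equation}\label{solutions}
e^{(1-a)t}u(\cdot,t)=e^{-t\psi(D)}u_0,\qquad e^{(1-a)t}v(\cdot,t)=e^{-tbD^2}u_0 .
\end{equation}

\begin{theo}\label{theorem-hyperbolic}
Let $u_0\in L^2(\HH)\cap L^\infty(\HH)$; in particular, $u_0$ may be any function in $L^1(\HH)\cap L^\infty(\HH)$. Then the solutions $u$ of \eqref{P} and $v$ of \eqref{Q} satisfy
\[
\lim_{t\to\infty}e^{(1-a)t}\,t^{3/2}\,\|u(\cdot,t)-v(\cdot,t)\|_{\infty}=0 .
\]
\end{theo}

\begin{proof}
By \eqref{solutions},
\begin{equation}\label{split}
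e^{(1-a)t}(u-v)=e^{-at}u_0+m_t(D)u_0,\qquad
m_t(\lambda)=e^{-t\psi(\lambda)}-e^{-tb\lambda^2}-e^{-at}.
\end{equation}
The term $e^{-at}u_0$ is exponentially small in $L^\infty$. To estimate $m_t$ for $t\ge1$ we use Lemma \ref{lemma-symbol} and the inequality $|e^{-tp}-e^{-tq}|\le t|p-q|e^{-t\min(p,q)}$ with $p=\psi(\lambda)$. The choice $q=b\lambda^2$ gives
\begin{equation}\label{low}
|m_t(\lambda)|\le Ct\lambda^4e^{-\delta t\lambda^2}+e^{-at},\qquad 0\le\lambda\le1 .
\end{equation}
The choice $q=a$ gives
\begin{equation}\label{high}
|m_t(\lambda)|\le te^{-\delta t}|\hat J(\lambda)|+e^{-b(t-1)}e^{-b\lambda^2},\qquad\lambda\ge1 .
\end{equation}
Now $w(\lambda)\le2\lambda$ on $[0,1]$, while $w(\lambda)\hat J(\lambda)$ and $w(\lambda)e^{-b\lambda^2}$ are bounded. Hence, for all $\lambda\ge0$ and $t\ge1$,
\[
F_t(\lambda):=t^{3/2}w(\lambda)|m_t(\lambda)|\le C(t\lambda^2)^{5/2}e^{-\delta t\lambda^2}+Ct^{5/2}e^{-\delta t}.
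\]
So the functions $F_t$ are uniformly bounded and tend to zero pointwise on $[0,\infty)$ as $t\to\infty$. In particular, $m_t(D)u_0$ is in the domain of $A^N$. Let $\sigma$ be the spectral measure of $D$ associated with $u_0$, which has finite mass $\|u_0\|_2^2$. By Lemma \ref{lemma-hardy} and dominated convergence,
\[
t^{3/2}\|m_t(D)u_0\|_\infty\le C\Big(\int_{[0,\infty)}F_t(\lambda)^2\,d\sigma(\lambda)\Big)^{1/2}\longrightarrow0 .\qedhere
\]
\end{proof}

\subsection{Discussion}

For integrable data the same estimates give a rate. By \eqref{low} and \eqref{high}, $w^2|m_t|\le Ct^{-2}$ for $t\ge1$. Write $m_t$ as a product of two real functions of modulus $|m_t|^{1/2}$. By Lemma \ref{lemma-hardy}, each of the two corresponding operators maps $L^2$ to $L^\infty$ with norm at most $C/t$. Being self-adjoint, each also maps $L^1$ to $L^2$ with the same bound. Hence \eqref{split} yields, for $u_0\in L^1\cap L^\infty$ and $t\ge1$,
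\[
e^{(1-a)t}\|u(\cdot,t)-v(\cdot,t)\|_\infty\le Ct^{-2}\|u_0\|_1+e^{-at}\|u_0\|_\infty .
\]

This rate is not optimal. If one grants the inversion formula on $\HH$ and Harish-Chandra's expression for the Plancherel density (see \cite{H}), which is $O(\lambda^2)$ at the origin and of polynomial growth, then integrating \eqref{low} and \eqref{high} against this density replaces $t^{-2}$ by $t^{-5/2}$. That is the method of \cite{B,IR}. The same density governs the $t^{-3/2}$ decay of $e^{(1-a)t}v$ itself for integrable data (see \cite{DM} and \cite[Proposition 5.1]{BGFW}). Theorem \ref{theorem-hyperbolic} depends on neither of these finer facts.

\end{document}
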